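# Isometries of rearrangement-invariant spaces with values in a Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a rearrangement-invariant function or sequence space whose norm is not a multiple of an $L_p$-norm. Let $E$ be any separable real Banach space of dimension at least two. We prove that every surjective isometry of $X(E)$ is composed of a lattice isometry of $X$ and a measurable field of isometries of $E$. Randrianantoanina proved this for Hilbert spaces $E$. The condition on $X$ is sharp. The theorem also holds for isometries $X(E)\to Y(F)$, so the Banach space $X(E)$ determines both $X$ and $E$.

## 1. Introduction

### Conventions

Spaces are real unless stated otherwise, and isometries are linear. Measure spaces are standard and $\sigma$-finite. Convergence in measure means convergence in measure on each set of finite measure.

A *Köthe space* is a Banach lattice $X$ that is an order ideal of measurable functions, such that indicators of sets of finite measure belong to $X$ and to its Köthe dual $X'$. As in [R], we always assume that $X'$ is norming. We use this only through the implication
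$$0\le h_k\uparrow h\in X\quad\Longrightarrow\quad \|h_k\|\to\|h\|. \tag{1}$$
Order continuity is not assumed.

A Köthe space is *rearrangement-invariant* (r.i.) if measure-preserving automorphisms act on it isometrically. For r.i. spaces the measure space is $[0,1]$, $[0,\infty)$, $\mathbb N$ or $\{1,\dots,n\}$. We say that $X$ *has an $L_p$-norm* if $\|h\|_X=c\|h\|_p$ on $X$ for some $c>0$ and some $p\in[1,\infty]$. This includes $c_0$.

The space $X(E)$ consists of the strongly measurable $E$-valued functions $f$ with $|f|:=\|f(\cdot)\|_E\in X$. Its norm is $\|\,|f|\,\|_X$. Multiplication by an indicator is written $P_A$ on $X(E)$ and $Q_B$ on $Y(F)$.

### Previous results

The question is whether every surjective isometry has the form
$$Tf(s)=a(s)\,S(s)\big(f(\sigma(s))\big), \tag{2}$$
where the $S(s)$ are surjective isometries of the fibre.

* **Scalar fibres.** For nonatomic r.i. spaces other than $L_2$, (2) is due to Zaidenberg [Z] in the complex case and to Kalton and Randrianantoanina [KR] in the real case on $[0,1]$. Guo and Huang [GH] recently proved the real case for order continuous spaces over infinite measures.
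* **Hilbert fibres.** Randrianantoanina [R] proved (2) for $X(H)$. Here $H$ is a separable Hilbert space with $\dim H\ge2$, and $X$ is a non-Hilbertian r.i. space on $[0,1]$ or on a subset of $\mathbb N$. Earlier cases are in [C1, C2, JL, Ro].
* **Banach fibres over $L_p$.** Sourour [S] and Greim [G] treated $p\ne2$, and Lin [L] treated complex $L_2(E)$. The $L_p$-structure of $E$ is an obstruction to (2).
* **Discrete sums.** Fleming and Jamison [FJ] studied sums of Banach spaces through Hermitian operators. Li and Randrianantoanina [LR] treated sums of spaces with 1-unconditional bases, with partial results over the reals.

To my knowledge, [R] is the best previous vector-valued result for general nonatomic r.i. spaces. Its proof uses rotations of $H$, whereas a general $E$ may have no isometries except $\pm I$.

### New results

**Theorem A.** *Let $X$ and $Y$ be r.i. spaces on $(\Omega,\mu)$ and $(\Omega',\nu)$. Suppose that $X$ does not have an $L_p$-norm and that $\dim Y\ge2$. Let $E,F$ be separable Banach spaces of dimension at least two. Then every surjective isometry $T:X(E)\to Y(F)$ has the form (2), where*

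* *$\sigma:\Omega'\to\Omega$ is a Borel isomorphism modulo null sets, preserving null sets in both directions;*
* *$a>0$ is measurable, and $h\mapsto a\cdot(h\circ\sigma)$ is an isometry of $X$ onto $Y$;*
* *$S$ is a strongly measurable field of surjective isometries $E\to F$.*

Conversely, such data clearly define a surjective isometry. The main step of the proof needs no symmetry of $Y$.

**Theorem B.** *Let $X$ be an r.i. space with $\dim X\ge3$ that does not have an $L_p$-norm. Let $Y$ be any Köthe space with $\dim Y\ge2$. Let $E\ne0$ and $F$ be separable, with $\dim F\ge2$. If $T:X(E)\to Y(F)$ is a surjective isometry, then for every measurable $A$ there is a measurable $B$ with $TP_A=Q_BT$.*

**Corollary.**

1. *Let $X$ be r.i. with $\dim X\ge2$. Formula (2) holds for all surjective isometries of $X(E)$, for every separable $E$ with $\dim E\ge2$, if and only if $X$ does not have an $L_p$-norm.*
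2. *For $X,Y,E,F$ as in Theorem A, the spaces $X(E)$ and $Y(F)$ are isometric if and only if $X,Y$ are lattice isometric and $E,F$ are isometric.*
3. *Theorem A holds for all nonzero separable complex $E,F$. If $T$ is complex-linear, so are the $S(s)$.*
4. *If $X$ and $Y$ in Theorem A are order continuous, the conclusion $|Tf|=a\cdot(|f|\circ\sigma)$ holds without separability of $E$ and $F$.*

The theorem of [R] also includes $L_p(H)$ for $p\ne2$, by quoting Cambern and Greim. Part 1 shows that this case cannot extend to general fibres. Theorem A extends all the other cases of [R]. We do not reprove the real scalar theorem.

The idea of reading norming pairs pointwise comes from [KR, Theorem 6.1]. The new ingredient is a finite-dimensional rigidity theorem, obtained from a Frobenius-type integrability condition. It replaces the Flinn elements used in [KR, R].

We use three classical theorems.

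* **Bohnenblust [B].** Let $M$ be a norm on $\mathbb R^2$, invariant under signed permutations, with $M(1,0)=1$. If $M(M(a,b),c)=M(a,M(b,c))$ for all $a,b,c\ge0$, then $M$ is an $\ell_p$-norm.
* **Diestel–Faires [DU, §I.4].** A bounded finitely additive measure $m$ on a $\sigma$-algebra, with values in a separable Banach space, is strongly additive. That is, $\sum m(A_k)$ converges for disjoint $A_k$.
* **Mazur.** A continuous convex function on a separable Banach space is Gâteaux differentiable on a dense $G_\delta$ set.

## 2. A rigidity theorem for symmetric norms

In this section $n\ge3$, and $\|\cdot\|$ is a norm on $\mathbb R^n$ invariant under signed permutations. The dual norm is $\|\cdot\|_*$ and the Euclidean norm is $|\cdot|$. Put
$$\Lambda=\{(x,y):\langle x,y\rangle=\|x\|\|y\|_*\},\qquad \Lambda_1=\{(x,y)\in\Lambda:\|x\|=\|y\|_*=1\}.$$

**Theorem C.** *Suppose the norm is not a multiple of an $\ell_p$-norm. Let $F$ be a normed space, and let $R:\mathbb R^n\to F$ and $R':\mathbb R^n\to F^*$ be linear maps with*
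$$\langle Rx,R'y\rangle=\|Rx\|\,\|R'y\|\qquad\text{for all }(x,y)\in\Lambda. \tag{3}$$
*Put $b_{ij}=\langle Re_i,R'e_j\rangle$. Then either $\operatorname{rank}b\le1$, or there are $c,a>0$ with $b=cI$ and $\|Rx\|=a\|x\|$ for all $x$.*

Rescaling the norm does not change $\Lambda$, so we assume $\|e_i\|=\|e_i\|_*=1$. Note that (3) gives $b_{ii}=\|Re_i\|\|R'e_i\|$. It also gives
$$Re_i\ne0\ \text{ and }\ R'e_j\ne0\quad\Longrightarrow\quad b_{ii}>0\ \text{ or }\ b_{jj}>0. \tag{4}$$
Indeed, otherwise $i\ne j$, $R'e_i=0$ and $Re_j=0$. Then (3) with $x=y=e_i\pm e_j$ gives both $b_{ij}>0$ and $-b_{ij}>0$.

### 2.1 Forms on the set of norming pairs

We say that an identity between differential forms holds *on* $Z\subset\mathbb R^{2n}$ if it holds almost everywhere after pull-back by every locally Lipschitz map from an open subset of a Euclidean space into $Z$.

The polynomial forms vanishing on $\Lambda$, or on $\Lambda_1$, form an ideal. This ideal is invariant under signed permutations acting simultaneously on $x$ and $y$. Recall that $d(g\,dh)=dg\wedge dh$ in distributions when $g,h$ are locally Lipschitz. Write
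$$\theta_{ij}=dx_i\wedge dy_j,\qquad \omega_b=\sum_{i,j} b_{ij}\theta_{ij}.$$

**Lemma 1.** *Assume (3), and put $N(x)=\|Rx\|$ and $N'(y)=\|R'y\|$. Then, on $\Lambda$,*
$$\sum_{i,j} b_{ij}y_j\,dx_i=N'\,dN,\qquad \omega_b=dN\wedge dN',\qquad \omega_b\wedge\omega_b=0.$$

*Proof.* Let $w\mapsto(x(w),y(w))\in\Lambda$ be locally Lipschitz, and fix $w_0$. The function
$$w\mapsto N(x(w))N'(y(w_0))-\langle Rx(w),R'y(w_0)\rangle$$
is nonnegative and vanishes at $w_0$. This gives the first identity wherever $x$ and $N\circ x$ are differentiable. Exterior differentiation gives the second, and the third follows. ∎

Taking $R$ and $R'$ to be identity maps, we get
$$\omega_I=d\|x\|\wedge d\|y\|_*\ \text{ on }\Lambda,\qquad \sum_i y_i\,dx_i=0\ \text{ and }\ \omega_I=0\ \text{ on }\Lambda_1. \tag{5}$$

Let $K$ be the closed unit ball. For $z\notin K$, let $x(z)$ be the Euclidean nearest point of $K$, and put
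$$y(z)=\frac{z-x(z)}{\|z-x(z)\|_*}.$$
Then $\pi(z)=(x(z),y(z))$ is a locally Lipschitz map into $\Lambda_1$. For a unit vector $x$, we have $x(z)=x$ exactly when $(x,z-x)\in\Lambda$. We use the standard inequality
$$|x(z)-x(\tilde z)|^2\le\langle x(z)-x(\tilde z),z-\tilde z\rangle. \tag{6}$$

Write $x=(x_1,x')$ and $y=(y_1,y')$. Call $(x,y)\in\Lambda_1$ an *upper pair* if $|x_1|<1$ and $(x,y+\lambda e_1)\notin\Lambda$ for every $\lambda>0$. The condition $|x_1|<1$ forces $y'\ne0$. Hence every pair in $\Lambda_1$ with $|x_1|<1$ and $x$ a smooth point is upper.

**Lemma 2.** *Let $g(x,y)$ be a polynomial with $dx_1\wedge dg=0$ on $\Lambda_1$. Then there is a function $\phi$ such that $g(x,y)=\phi(x_1)$ for all upper pairs.*

*Proof.* The set $O=\{z'\in\mathbb R^{n-1}:\|(0,z')\|>1\}$ is connected, because $n\ge3$. Pull back by $\pi$ to $\mathbb R\times O$, with coordinates $z=(s,z')$.

By (6), $x_1$ is nondecreasing in $s$. If $x_1$ agrees at two values of $s$, then so does $x$. As $s\to\pm\infty$ we have $y\to\pm e_1$, and hence $x_1\to\pm1$, locally uniformly in $z'$.

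For $\chi\in C_c^\infty(-1,1)$, the form $g\chi(x_1)\,dx_1$ is closed in distributions. Its support is bounded in $s$, locally uniformly in $z'$. Therefore
$$I_\chi(z')=\int_{\mathbb R} g\,\chi(x_1)\,\partial_sx_1\,ds$$
has distributional gradient zero. It is also continuous, because $\partial_sx_1(\cdot,z')$ is bounded and weak* continuous in $z'$. So $I_\chi$ is constant on $O$.

Let $(x^0,y^0)$ be an upper pair, and put $t=x_1^0$. For large $\lambda$, the point $x^0+\lambda y^0=(s_0,z')$ lies in $\mathbb R\times O$. Since the pair is upper, $x_1(s,z')>t$ for all $s>s_0$.

Choose $\chi_k\ge0$ of integral one, supported in $(t,t+1/k)$. The probability measures $\chi_k(x_1)\partial_sx_1\,ds$ concentrate at $s_0$. Thus $g(x^0,y^0)=\lim_k I_{\chi_k}$, which depends only on $t$. ∎

**Lemma 3.**

1. *The form $\theta_{12}-\theta_{21}$ does not vanish on $\Lambda_1$.*
2. *If $\theta_{11}-\theta_{22}$ vanishes on $\Lambda_1$, the norm is an $\ell_p$-norm.*
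3. *If $\theta_{12}+\theta_{21}$ vanishes on $\Lambda_1$, the norm is Euclidean.*

*Proof of 1.* A large circle centred at $0$ in $\operatorname{span}(e_1,e_2)$ bounds a hemisphere disjoint from $K$. If the form vanished, Stokes' theorem applied through $\pi$ would give
$$\oint(y_1\,dx_2-y_2\,dx_1)=0.$$
By symmetry, $x$ and $y$ stay in that plane along the circle. Let $J$ be the quarter turn of the plane, and parametrize the circle so that $\dot z=Jz$.

By (5), $\dot x=\lambda Jy$ for a scalar function $\lambda$. By (6), $0\le\langle\dot x,\dot z\rangle=\lambda\langle y,z\rangle$. Since $\langle y,z\rangle\ge1$, we get $\lambda\ge0$. The integrand equals $\lambda|y|^2$, so $x$ is constant along the circle. This contradicts $x(-z)=-x(z)$.

*Proof of 2.* Symmetry and $\omega_I=0$ give $dx_1\wedge dy_1=0$ on $\Lambda_1$. By Lemma 2, $y_1=\phi(x_1)$ at smooth unit vectors with $|x_1|<1$.

For a unit vector $v$ with $v_1=0$ and for $|t|<1$, define $\rho_v(t)>0$ by $\|te_1+\rho_v(t)v\|=1$. This function is concave, and $\rho_v(0)=1$.

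The nonsmooth points form a null cone. So for almost every direction $v$, the point $me_1+v$ is smooth for almost every $m$. The map $m\mapsto m/\|me_1+v\|$ is locally Lipschitz, so $te_1+\rho_v(t)v$ is smooth for almost every $t$. For almost every $t$ its gradient $y$ therefore satisfies
$$y_1+\rho_v'(t)\langle v,y\rangle=0,\qquad ty_1+\rho_v(t)\langle v,y\rangle=1.$$
Hence $(\log\rho_v)'(t)=-\phi(t)/(1-t\phi(t))$ almost everywhere. Thus $\rho_v$ is the same function for almost all $v$, and by continuity for all $v$.

It follows that $\|(x_1,x')\|=M(|x_1|,\|(0,x')\|)$, where $M(a,b)=\|ae_1+be_2\|$. Symmetry in three coordinates makes $M$ associative. Bohnenblust's theorem and induction on the size of the support finish the proof.

*Proof of 3.* By symmetry and (5), on $\Lambda_1$ we have
$$0=\sum_{j\ge2}y_j(\theta_{1j}+\theta_{j1})=\tfrac12\,dx_1\wedge d(|y'|^2-y_1^2).$$
By Lemma 2,
$$|y|^2-2y_1^2=\phi(x_1)\qquad\text{for upper pairs}. \tag{7}$$

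We first show that the coordinate hyperplanes are Euclidean. Give $\mathbb R^{n-1}=\{x_1=0\}$ the restricted norm. Its dual norm is the restriction of $\|\cdot\|_*$. For $\|y'\|_*=1$, put
$$\alpha(y')=\max\{s\ge0:\|(s,y')\|_*=1\}.$$
If $y'$ norms the unit vector $x'$, then $((0,x'),(\alpha(y'),y'))$ is an upper pair. Thus $\alpha(y')^2=|y'|^2-\phi(0)$, and in particular $\alpha$ is continuous.

Choose $y^0$ of maximal Euclidean length on the dual unit sphere of $\mathbb R^{n-1}$, and a unit vector $x^0$ that it norms. Suppose $\alpha(y^0)>0$. Let $(x'(z'),y'(z'))$ be the map $\pi$ for $\mathbb R^{n-1}$. Near $(0,x^0+y^0)$, the map
$$(s,z')\mapsto\big((0,x'(z')),(s,y'(z'))\big)$$
takes values in $\Lambda_1$. Pulling back $\theta_{1j}+\theta_{j1}$ gives $dx_j\wedge ds=0$ for $j\ge2$. So $x'(z')=x^0$ for $z'$ near $x^0+y^0$.

Take a small nonzero $h\in\mathbb R^{n-1}$ orthogonal to $x^0$. Both vectors $y^0\pm h$ then attain their norm at $x^0$, so both have dual norm one. One of them is longer than $y^0$, a contradiction. Hence $\alpha\equiv0$, and $|y'|$ is constant on the dual sphere. So the norm is Euclidean on each coordinate hyperplane.

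For $|t|<1$, the pair $x=y=(t,\sqrt{1-t^2},0,\dots,0)$ is therefore upper. Thus $\phi(t)=1-2t^2$.

Now let $x$ be a unit vector of minimal Euclidean length $\ell$, and suppose $\ell<1$. This point is smooth, with gradient $y=x/\ell^2$. Apply (7) in each coordinate and sum:
$$(n-2)\ell^{-2}=n-2\ell^2.$$
The solutions are $\ell^2=1$ and $\ell^2=(n-2)/2$. So $n=3$ and $\ell^2=1/2$. But $x=\frac12\sum_{i=1}^3(x-x_ie_i)$, which gives
$$1=\|x\|\le\tfrac12\sum_{i=1}^3\sqrt{\ell^2-x_i^2}\le\tfrac{\sqrt3}{2}.$$
This contradiction proves $\|\cdot\|\le|\cdot|$. The hypothesis is symmetric in $x$ and $y$, so also $\|\cdot\|_*\le|\cdot|$. Hence the norm is Euclidean. ∎

### 2.2 Proof of Theorem C

Put $\tau=\operatorname{tr}b$ and $q=\tau b-b^2$. We first show that $q$ is a multiple of $I$.

Decompose the identity $\omega_b\wedge\omega_b=0$ under the group of sign changes $(\varepsilon_i)$. Each component vanishes on $\Lambda$. We use the rule $\theta_{ij}\wedge\theta_{kl}=-\theta_{il}\wedge\theta_{kj}$, and the fact that this product is zero when $i=k$ or $j=l$.

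The component of character $\varepsilon_1\varepsilon_2$ is twice
$$\sum_{k\ge3}\theta_{kk}\wedge\big[(b_{kk}b_{12}-b_{1k}b_{k2})\theta_{12}+(b_{kk}b_{21}-b_{2k}b_{k1})\theta_{21}\big].$$
Averaging over the permutations of $\{3,\dots,n\}$ gives
$$\omega_I\wedge(q_{12}\theta_{12}+q_{21}\theta_{21})=0\quad\text{on }\Lambda. \tag{8}$$

The invariant component is $\sum_{i\ne k}m_{ik}\,\theta_{ii}\wedge\theta_{kk}$, where $m_{ik}=b_{ii}b_{kk}-b_{ik}b_{ki}$. Note that $q_{ii}=\sum_{k\ne i}m_{ik}$. Subtract from this component its image under the transposition $(1\,2)$, and average as before. We get
$$(q_{11}-q_{22})\,\omega_I\wedge(\theta_{11}-\theta_{22})=0\quad\text{on }\Lambda. \tag{9}$$

Let $\theta$ be a linear combination of the $\theta_{ij}$ with $\omega_I\wedge\theta=0$ on $\Lambda$. Then $\theta=0$ on $\Lambda_1$. To see this, extend a map $w\mapsto(x(w),y(w))\in\Lambda_1$ to $(r,s,w)\mapsto(rx(w),sy(w))$ for $r,s>0$. By (5), $\omega_I$ pulls back to $dr\wedge ds$. So $\omega_I\wedge\theta$ pulls back to $rs\,dr\wedge ds\wedge\theta(w)$.

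Suppose $q$ is not scalar. After relabelling, $q_{11}\ne q_{22}$ or $q_{12}\ne0$. In the first case, (9) contradicts Lemma 3(2). In the second case, (8) and its image under $(1\,2)$ give
$$(q_{12}\pm q_{21})(\theta_{12}\pm\theta_{21})=0\quad\text{on }\Lambda_1$$
for both signs. This contradicts Lemma 3(1) or 3(3). Therefore
$$b^2-\tau b+\kappa I=0$$
for some real $\kappa$.

We have $b_{ii}=\|Re_i\|\|R'e_i\|$ and $|b_{ik}|\le\|Re_i\|\|R'e_k\|$. Hence $\tau\ge0$, all $m_{ik}\ge0$, and $\kappa\ge0$. There are three cases.

* If $\tau=0$, then $b=0$ by (4).
* If $\tau>0$ and $\kappa=0$, then $b/\tau$ is an idempotent of trace one. So $b$ has rank one.
* If $\tau,\kappa>0$, both roots of $\lambda^2-\tau\lambda+\kappa$ have positive real part. If $b$ were not scalar, this would be its minimal polynomial and would divide its characteristic polynomial. The remaining $n-2\ge1$ eigenvalues would then sum to zero, which is impossible. So $b=cI$ with $c>0$.

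In the last case $N(x)N'(y)=c\|x\|\|y\|_*$ on $\Lambda$, so $N(x)>0$ for $x\ne0$. Suppose $N$ and $\|\cdot\|$ are differentiable at $x$, and put $y=\nabla\|x\|$. The argument of Lemma 1 gives $N'(y)\nabla N(x)=cy$. Hence $\nabla\log N=\nabla\log\|\cdot\|$ almost everywhere, and $N=a\|\cdot\|$. ∎

## 3. Automatic continuity

In this section $X,Y$ are Köthe spaces, $E,F$ are separable, and $T:X(E)\to Y(F)$ is a surjective isometry. The next lemma is a vector-valued version of [KR, Proposition 2.5]. Its category argument comes from the theory of the ball topology [GK].

**Lemma 4.** *Let $f\in X(E)$, and let the sets $C_k$ decrease to a null set. Then $TP_{C_k}f\to0$ in $L_1(B;F)$ whenever $\nu(B)<\infty$.*

*Proof.* Put $f_k=P_{C_k}f$. Apply the Diestel–Faires theorem to $A\mapsto Q_BTP_Af$. It shows that $Q_BTf_k$ converges in $L_1(B;F)$ to some $d$.

Suppose $d\ne0$. Pass to a subsequence and use Egorov's theorem. We obtain a non-null $B_0\subset B$ on which the convergence is uniform and $d$ is bounded and nonzero. The operator $U=T^{-1}(I-2Q_{B_0})T$ is an isometric involution, and
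$$f_k-Uf_k\to e:=2T^{-1}(1_{B_0}d)\ne0\quad\text{in norm}.$$

For every $\varphi\in X(E)^*$, the sequence $\varphi(f_k)$ converges, because $\sum_k|\varphi(f_k-f_{k+1})|\le\|\varphi\|\|f\|$. Hence
$$\mathcal G=\{\varphi:\|\varphi\|\le1,\ \varphi(f_k)\to0\}=\bigcap_m\bigcup_{k\ge m}\{\varphi:\|\varphi\|\le1,\ |\varphi(f_k)|<1/m\}$$
is a weak* $G_\delta$ subset of the dual ball.

The set $\mathcal G$ is absolutely convex. It contains $\varphi\circ(I-P_{C_j})$ whenever $\|\varphi\|\le1$, so it is norming by (1). Thus it is weak* dense in the dual ball. By Baire's theorem, $\mathcal G\cap U^*\mathcal G$ is dense too. Every member of this intersection annihilates $e$, a contradiction. ∎

We also need a standard representation, whose short proof we include.

**Lemma 5.** *Let $\psi\in Y(F)^*$ satisfy $\psi(Q_{B_k}g)\to0$ whenever $B_k\downarrow\emptyset$ and $g\in Y(F)$. Then there is an a.e. unique weak\* measurable $G:\Omega'\to F^*$ with*
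$$\psi(g)=\int\langle g,G\rangle\,d\nu,\qquad \|\,|G|\,\|_{Y'}\le\|\psi\|.$$

*Proof.* Let $F_0$ be a countable dense $\mathbb Q$-linear subspace of $F$. For $v\in F_0$, the Radon–Nikodym theorem gives $G_v$ with $\psi(1_Bv)=\int_BG_v\,d\nu$ whenever $\nu(B)<\infty$. For almost every $s$, the map $v\mapsto G_v(s)$ is $\mathbb Q$-linear.

Enumerate the unit ball of $F_0$ as $(v_j)$. Testing $\psi$ on simple functions gives
$$\int h\max_{j\le m}|G_{v_j}|\,d\nu\le\|\psi\|\|h\|_Y$$
for integrable simple $h\ge0$. By monotone convergence, $v\mapsto G_v(s)$ extends almost everywhere to some $G(s)\in F^*$, and the stated bound holds.

The formula for $\psi$ holds for integrable simple functions. For general $g$, exhaust $\Omega'$ by sets of finite measure on which $g$ is a uniform limit of simple functions. Uniqueness follows from that of the $G_v$. ∎

## 4. Proof of Theorem B

### Step 1. Cells and step functions

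In the nonatomic case, the *cells of level $k$* are the half-open dyadic intervals of length $2^{-k}$ in $\Omega\cap[0,k]$. In the atomic case they are the singletons in $\Omega\cap\{1,\dots,k\}$. If $A_1,\dots,A_n$ are the cells of level $k$, let $V_k$ be $\mathbb R^n$ with the symmetric norm $\|\sum x_i1_{A_i}\|_X$.

Suppose every $V_k$ had a multiple of an $\ell_p$-norm. These spaces are nested, so $\|h\|_X=c\|h\|_p$ for all linear combinations $h$ of indicators of cells, with fixed $c$ and $p$. Rearrangement and (1) would extend this to simple functions and then to $X$, contrary to hypothesis. By nestedness again, there is $k_0$ such that Theorem C applies to $V_k$ for every $k\ge k_0$.

We use the standard fact that averaging over the cells of level $k$ is a contraction $X\to V_k$. For a simple function whose level sets meet the cells in sets of rational measure, this follows by averaging rearrangements. The general case follows by approximating $|h|$ from below.

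By Mazur's theorem, choose a countable dense subset $D$ of the unit sphere of $E$ on which all the seminorms
$$u\mapsto\int_{B_j}\|T(1_Au)(s)\|\,d\nu(s) \tag{10}$$
are Gâteaux differentiable. Here $A$ runs over the cells, and the $B_j$ are sets of finite measure increasing to $\Omega'$. For each $u\in D$ fix a norm-one functional $u^*$ with $u^*(u)=1$. These functionals separate the points of $E$.

A *selection* of level $k$ assigns some $u_i\in D$ to each cell $A_i$ of that level. Let $\mathcal S$ be the set of all functions $\sum x_i1_{A_i}u_i$ arising from selections.

**Density.** *Let $C$ be $\Omega$, a cell, or the complement of a cell. If $f\in X(E)$ is supported in $C$, then $Tf$ is a limit in measure of functions $Tf_j$, with $f_j\in\mathcal S$ supported in $C$.*

Indeed, the set of such limits is closed in measure, and it is a linear space because $D$ is dense. By Lemma 4 and the monotone class theorem, it contains $T(1_Ae)$ for all $e\in E$ and all $A\subset C$ of finite measure. Egorov's theorem and Lemma 4 then give the claim.

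### Step 2. Pointwise data

For a cell $A$ and $u\in D$, put $\varphi_{A,u}(f)=\int_Au^*(f)\,d\mu$. By Lemma 4 for $T^{-1}$, Lemma 5 applies to $\varphi_{A,u}\circ T^{-1}$. Let $g_{A,u}$ be its representing function, and put $t_{A,u}=T(1_Au)$.

Outside one null set of $s\in\Omega'$, the following statements hold. We suppress $s$ from the notation.

* **(P1)** The vectors $t_{A,u}$ and $g_{A,u}$ are additive under subdivision of $A$.
* **(P2)** For each selection of level $k$, the maps $Re_i=t_{A_i,u_i}$ and $R'e_i=g_{A_i,u_i}$ satisfy (3) for $V_k$.
* **(P3)** For $u,v\in D$, the function $\lambda\mapsto\|t_{A,u}+\lambda t_{A,v}\|$ is differentiable at $0$.
* **(P4)** The $t_{A,u}$ span a dense subspace of $F$. The $g_{A,u}$ span a space of dimension at least two.
* **(P5)** If $t_{A,v}\ne0$, then $g_{A',u}\ne0$ for some cell $A'\subset A$ and some $u\in D$.

Statement (P1) is clear.

For (P2), let $(x,y)\in\Lambda$, $f=\sum x_i1_{A_i}u_i$ and $\varphi=\sum y_i\varphi_{A_i,u_i}$. Contractivity of averaging gives $\|\varphi\|\le\mu(A_1)\|y\|_*$. Also $\varphi(f)=\mu(A_1)\|f\|\|y\|_*$. With $G=\sum y_ig_{A_i,u_i}$, we obtain
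$$\|f\|\|\varphi\|\le\varphi(f)=\int\langle Tf,G\rangle\,d\nu\le\int|Tf|\,|G|\,d\nu\le\|f\|\|\varphi\|.$$
So $\langle Tf,G\rangle=|Tf|\,|G|$ almost everywhere. Apply this to a countable dense subset of $\Lambda$ and use continuity.

For (P3), the difference of the two one-sided derivatives is nonnegative. Its integral over each $B_j$ is zero, by the differentiability of (10).

For the first part of (P4), apply the density statement to the functions $1_{B_j}v$, with $v$ in a countable dense subset of $F$. Then pass to almost everywhere convergent subsequences.

Suppose the second part of (P4) fails on a non-null set. On a subset of finite positive measure, all the $g_{A,u}$ are pointwise multiples of one of them. Fix a two-dimensional subspace of $F$. On that subset, choose measurably a unit vector of this subspace in their common kernel, and extend by zero. This gives $0\ne h\in Y(F)$ with $\varphi_{A,u}(T^{-1}h)=0$ for all $A,u$. That is impossible, since the $\varphi_{A,u}$ separate points.

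For (P5), let $B$ be the set where $g_{A',u}=0$ for all cells $A'\subset A$ and all $u\in D$. Put $f=1_Av$ and $d=T^{-1}Q_BTf$. Then $\varphi_{A',u}(d)=0$ for all these $A',u$, so $d$ vanishes on $A$. Thus $p(\lambda)=\|f+\lambda d\|$ is even. On the other hand,
$$T(f+\lambda d)=(1+\lambda)Q_BTf+(I-Q_B)Tf,$$
so $p(\lambda)=p(-2-\lambda)$. Hence $p$ is periodic, which forces $d=0$. Therefore $t_{A,v}=0$ almost everywhere on $B$.

### Step 3. The matrices have rank at most one

At each $s$, a selection has the matrix $b_{ij}=g_{A_j,u_j}(t_{A_i,u_i})$. Let $B$ be the measurable set of points where some selection of level at least $k_0$ has a matrix of rank at least two. We claim that $\nu(B)=0$.

Fix $s\in B$. By Theorem C, that matrix is a positive multiple of $I$. The following two operations preserve this property.

* Changing one $u_i$ leaves a nonsingular $2\times2$ principal submatrix intact, because $n\ge3$. So Theorem C applies again.
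* Passing to a higher level, and keeping $u_i$ on the subcells of $A_i$, does not decrease the rank, by (P1).

Hence all selections of all sufficiently high levels fall under the second alternative of Theorem C. Neither operation changes the constant $a$, since the two selections involved share a nonzero step function. Thus there is a function $a>0$ on $B$ such that, for each $f\in\mathcal S$,
$$\|Tf(s)\|=a(s)\|f\|\quad\text{for almost every }s\in B. \tag{11}$$

Suppose $\nu(B)>0$. Since $\dim Y\ge2$, some nonzero $h\in Y(F)$ vanishes on a non-null subset of $B$. Choose $f_j\in\mathcal S$ with $Tf_j\to h$ almost everywhere. By (11), $\|f_j\|\to0$. So $h=0$, a contradiction.

### Step 4. Only one cell is active

Fix $s$ outside the exceptional null sets. A *label* of level $k$ is a pair $\alpha=(A,u)$, where $A$ is a cell of level $k$ and $u\in D$. Call $\alpha$ *active* if $t_\alpha\ne0$ and $g_\alpha\ne0$. Call a cell active if it carries an active label.

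Let $F_k$ be the span of the $t_\alpha$ of level $k$. By (P1) and (P4), for all large $k$ the restrictions $g_\alpha|_{F_k}$ of level $k$ span a space of dimension at least two. We claim that for such $k\ge k_0$ at most one cell of level $k$ is active.

We use two facts.

* **(a)** For labels with distinct cells, all $2\times2$ minors of $(g_\beta(t_\alpha))$ vanish. This is Step 3.
* **(b)** If $t_{A,u}=0$, then $t_{A,v}=0$ for all $v\in D$. If two norm-one functionals both take the value $\|t_{A,u}\|$ at $t_{A,u}$, they agree on every $t_{A,v}$. Both assertions follow from (P3).

Suppose $\alpha,\beta$ are active labels with distinct cells. By (a) and (P2),
$$g_\beta(t_\alpha)\,g_\alpha(t_\beta)=\|g_\alpha\|\|t_\alpha\|\|g_\beta\|\|t_\beta\|.$$
Let $\varepsilon$ be the sign of $g_\beta(t_\alpha)$. Put $\xi=g_\alpha/\|g_\alpha\|$ and $\eta=\varepsilon g_\beta/\|g_\beta\|$. The last equality forces
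$$\xi(t_\alpha)=\eta(t_\alpha)=\|t_\alpha\|,\qquad \xi(t_\beta)=\eta(t_\beta)=\varepsilon\|t_\beta\|.$$
By (b), $\xi(t_\delta)=\eta(t_\delta)$ whenever $\delta$ has the cell of $\alpha$ or of $\beta$. For any other $\delta$, the minor formed from $t_\alpha,t_\delta$ and $g_\alpha,g_\beta$ gives the same equality. Thus $\xi=\eta$ on $F_k$.

Every active label $\gamma$ has a cell different from that of $\alpha$ or from that of $\beta$. By the same argument, $g_\gamma$ is a multiple of $\xi$ on $F_k$.

Now let $\gamma$ be inactive with $g_\gamma\ne0$. Then $t_\gamma=0$. By (b), $t_\delta=0$ for all labels $\delta$ on the cell of $\gamma$. In particular, $\alpha,\beta,\gamma$ have distinct cells. By (a),
$$\frac{g_\gamma(t_\alpha)}{\xi(t_\alpha)}=\frac{g_\gamma(t_\beta)}{\xi(t_\beta)}=:\lambda.$$
If $t_\delta\ne0$, then one of the triples $(\alpha,\gamma,\delta)$ and $(\beta,\gamma,\delta)$ has distinct cells. Applying (a) to that triple gives $g_\gamma(t_\delta)=\lambda\xi(t_\delta)$.

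So all the $g_\gamma|_{F_k}$ are multiples of $\xi|_{F_k}$. This contradicts the choice of $k$ and proves the claim.

### Step 5. Conclusion

Suppose $t_{A,v}(s)\ne0$. By (P1) and (P5), every sufficiently high level has labels $\alpha,\beta$, with cells inside $A$, such that $t_\alpha\ne0$ and $g_\beta\ne0$. If their cells coincide, then $\beta$ is active by (b). Otherwise one of them is active by (4).

So $A$ contains an active cell at every sufficiently high level. By Step 4, the functions $T(1_Au)$ and $T(1_{A'}v)$ are disjoint whenever $A,A'$ are disjoint cells and $u,v\in D$.

For a cell $A$, let $B$ be the union of the supports of the $t_{A',u}$, over all cells $A'\subset A$ and all $u\in D$. By the density statement, $T$ maps functions supported in $A$ to functions supported in $B$. It maps functions supported off $A$ to functions supported off $B$. Hence $TP_A=Q_BT$.

The sets $A$ admitting such a $B$ form an algebra. By Lemma 4, this algebra is closed under increasing unions. It contains the cells, so it contains every measurable set. ∎

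## 5. The case $\dim X=2$

This case needs a separate elementary lemma. It belongs to the theory of absolute projections, and no novelty is claimed for it.

**Lemma 6.** *Let $M,L$ be norms on $\mathbb R^2$, invariant under signed permutations, with $M(1,0)=L(1,0)=1$. Suppose $M$ is not an $\ell_p$-norm and $\dim E\ge2$. Let $W=E\oplus_ME$, with coordinate projections $P_1,P_2$. If a projection $Q$ satisfies*
$$\|w\|=L(\|Qw\|,\|w-Qw\|)\qquad(w\in W),$$
*then $Q\in\{0,I,P_1,P_2\}$.*

*Proof.* Let $\|w\|=\|w^*\|=w^*(w)=1$. Put $r=\|Qw\|$ and $r^*=\|Q^*w^*\|$. Duality for the $L$-sum shows that $w^*(Qw)=rr^*$. It also shows that $(r^*,\|(I-Q)^*w^*\|)$ norms $(r,\|(I-Q)w\|)$ for $L$.

The unit circle of $L$ has at most countably many corners. So there is a bounded Borel function $\psi$ with $r^*=\psi(r)$ whenever $r$ lies outside a fixed countable set.

Let $w(t)$ be a closed Lipschitz path in a finite-dimensional section of the unit sphere, with any norming functionals $w^*(t)$. As in Lemma 1, $w^*(Q\dot w)=r^*\dot r$ almost everywhere. Also $\dot r=0$ almost everywhere on the preimage under $r$ of a countable set. Therefore
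$$\oint w^*(Q\dot w)\,dt=\oint\psi(r)\dot r\,dt=0. \tag{12}$$

Let $(x,y)$ be a nonnegative unit norming pair for $M$. Let $u,v\in E$ be unit vectors with norming functionals $u^*,v^*$. Then $(y_1u^*,y_2v^*)$ norms $(x_1u,x_2v)$.

Since $\dim E\ge2$, there are planar Lipschitz arcs in the unit sphere from $u$ to $-u$ and from $v$ to $-v$. Choose norming functionals along them. Traverse the rectangle
$$(u,v)\to(-u,v)\to(-u,-v)\to(u,-v)\to(u,v),$$
using each arc once in each direction. Write $Q=(Q_{ij})$ in blocks. In (12) the diagonal blocks cancel, and what remains is
$$x_1y_2\,v^*(Q_{21}u)=x_2y_1\,u^*(Q_{12}v).$$
There is a norming pair with $x_1y_2=x_2y_1>0$, by symmetry. There is another with $x_1y_2\ne x_2y_1$, since $M$ is not Euclidean. Hence $Q_{12}=Q_{21}=0$, so $Q$ commutes with $P_1$ and $P_2$.

Suppose $Q\notin\{0,I,P_1,P_2\}$. Then at least three of the four spaces $P_iQW$ and $P_i(I-Q)W$ are nonzero. After relabelling, choose unit vectors
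$$w_1\in P_1QW,\qquad w_2\in P_1(I-Q)W,\qquad w_3\in P_2(I-Q)W.$$
Computing $\|aw_1+bw_2+cw_3\|$ in two ways gives $M(L(a,b),c)=L(a,M(b,c))$. Taking $b=0$ gives $L=M$. So $M$ is associative, contrary to Bohnenblust's theorem. ∎

## 6. Proofs of Theorem A and the Corollary

### The point map

We first show that $T$ conjugates the family $\{P_A\}$ onto the family $\{Q_B\}$.

Suppose $\dim X\ge3$. Theorem B gives one inclusion, and hence $\dim Y\ge3$. If $Y$ had an $L_p$-norm, norms of disjoint functions in $X(E)$ would add as in $\ell_p$. Then every $V_k$ would have a multiple of an $\ell_p$-norm, which is false. So Theorem B also applies to $T^{-1}$ and gives the other inclusion.

Suppose $\dim X=2$. If $\dim Y\ge3$ and $Y$ did not have an $L_p$-norm, Theorem B for $T^{-1}$ would give $\dim X\ge3$. Hence $\dim Y=2$ or $Y$ has an $L_p$-norm. In either case Lemma 6 applies to every $T^{-1}Q_BT$. Since $\dim Y\ge2$, the two families correspond.

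Thus $T$ induces an isomorphism of measure algebras. For standard measure spaces, such an isomorphism is induced by a point isomorphism modulo null sets. We obtain $\sigma$ as in the statement, with
$$TP_A=Q_{\sigma^{-1}A}T.$$

### The weight

If $|f|\le|g|$ on $A$, then $|Tf|\le|Tg|$ on $\sigma^{-1}A$. Otherwise there are $\varepsilon>0$ and a non-null $A_0\subset A$ with $|Tf|>(1+\varepsilon)|Tg|$ on $\sigma^{-1}A_0$. This gives the contradiction
$$\|P_{A_0}f\|\ge(1+\varepsilon)\|P_{A_0}g\|\ge(1+\varepsilon)\|P_{A_0}f\|>0.$$

Fix a strictly positive $h_0\in X$ and a unit vector $e\in E$. Put $a_0=|T(h_0e)|$ and $a=a_0/(h_0\circ\sigma)$. Comparing $f$ with the rational multiples of $h_0e$ gives
$$|Tf|=a\cdot(|f|\circ\sigma)\qquad(f\in X(E)). \tag{13}$$
Since $T$ is onto, $a>0$ almost everywhere, and $h\mapsto a\cdot(h\circ\sigma)$ is an isometry of $X$ onto $Y$.

### The fibre maps

For $u$ in a countable dense $\mathbb Q$-linear subspace of $E$, put
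$$S(s)u=\frac{T(h_0u)(s)}{a_0(s)}.$$
By (13), for almost every $s$ this extends to a linear isometry $E\to F$. The field $S$ is strongly measurable.

Apply (13) to $f-h_0u$. For almost every $s$ and all these $u$,
$$\left\|\frac{Tf(s)}{a_0(s)}-S(s)u\right\|=\left\|\frac{f(\sigma(s))}{h_0(\sigma(s))}-u\right\|.$$
Letting $u$ tend to $f(\sigma(s))/h_0(\sigma(s))$ proves (2).

Finally, take a strictly positive $h_1\in Y$. Apply (2) to $T^{-1}(h_1v)$, for $v$ in a countable dense subset of $F$. For almost every $s$, the closed range of $S(s)$ contains all these $v$. So $S(s)$ is onto, and Theorem A is proved. ∎

### Proof of the Corollary

1. One direction is Theorem A. Conversely, suppose $X$ has an $L_p$-norm, and let $\gamma$ be a nontrivial measure-preserving automorphism. Then $(f_1,f_2)\mapsto(f_1,f_2\circ\gamma)$ is a surjective isometry of $X(\ell_p^2)=X\oplus_pX$. It does not preserve disjointness of supports in $\Omega$, so it is not of the form (2).

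2. Necessity is Theorem A. For sufficiency, a surjective lattice isometry $X\to Y$ is a weighted composition operator. Combine it with an isometry of $E$ onto $F$.

3. Apply Theorem A to the underlying real spaces. If $T$ is complex-linear, the definition of $S$ gives $S(s)(iu)=iS(s)u$ almost everywhere.

4. Order continuity makes the integrable simple functions dense. So $X(E_0)$ and $Y(F_0)$ are separable whenever $E_0$ and $F_0$ are. Also, every separable subspace of $Y(F)$ lies in some such $Y(F_0)$, and likewise for $X(E)$.

   Fix a unit vector $e\in E$, and let $f\in X(E)$. Alternately enlarge separable subspaces of $E$ and $F$, and take the closures of the unions. This gives separable $E_1\ni e$ and $F_1$, each of dimension at least two, with $f\in X(E_1)$ and $T(X(E_1))=Y(F_1)$. Theorem A gives (13) on $X(E_1)$. The pair $(a,\sigma)$ is determined by the functions $|T(he)|$ for $h\in X$, so it does not depend on $f$. ∎

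**Remark.** The final assertion of the theorem in [R] also extends. Let $X=Y$ be an r.i. space on $[0,1]$ that is order continuous or has the Fatou property, and is not a renorming of any $L_p$. By [KR, Theorem 1.1], every surjective isometry of $X$ has a unimodular weight and a measure-preserving point map. So in Theorem A we have $a=1$, and $\sigma$ preserves measure.

## References

[B] F. Bohnenblust, *An axiomatic characterization of $L_p$-spaces*, Duke Math. J. 6 (1940).

[C1] M. Cambern, *The isometries of $L^p(X,K)$*, Pacific J. Math. 55 (1974).

[C2] M. Cambern, *Isometries of measurable functions*, Bull. Austral. Math. Soc. 24 (1981).

[DU] J. Diestel and J. J. Uhl, *Vector Measures*, Amer. Math. Soc., 1977.

[FJ] R. J. Fleming and J. E. Jamison, *Hermitian operators and isometries on sums of Banach spaces*, Proc. Edinburgh Math. Soc. 32 (1989).

[G] P. Greim, *Isometries and $L^p$-structure of separably valued Bochner $L^p$-spaces*, in Lecture Notes in Math. 1033, Springer, 1983.

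[GH] T. Guo and J. Huang, *Characterization of surjective isometries on symmetric function spaces and its noncommutative counterpart: the real case*, arXiv:2608.24567.

[GK] G. Godefroy and N. J. Kalton, *The ball topology and its applications*, Contemp. Math. 85 (1989).

[JL] J. E. Jamison and I. Loomis, *Isometries of Orlicz spaces of vector valued functions*, Math. Z. 193 (1986).

[KR] N. J. Kalton and B. Randrianantoanina, *Surjective isometries on rearrangement-invariant spaces*, Quart. J. Math. Oxford 45 (1994); arXiv:math/9211208.

[L] P.-K. Lin, *The isometries of $L^2(\Omega,X)$*, Illinois J. Math. 33 (1989).

[LR] C.-K. Li and B. Randrianantoanina, *Isometries of cross products of sequence spaces*, arXiv:math/9604216.

[R] B. Randrianantoanina, *Isometries of Hilbert space valued function spaces*, arXiv:math/9411210.

[Ro] H. Rosenthal, *Functional Hilbertian sums*, Pacific J. Math. 124 (1986).

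[S] A. R. Sourour, *The isometries of $L^p(\Omega,X)$*, J. Funct. Anal. 30 (1978).

[Z] M. Zaidenberg, *A representation of isometries on function spaces*, arXiv:math/9512203.
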